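\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\cl}{\mathcal L}
\newcommand{\cj}{\mathcal J}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}

\title[Ground states for the Kawahara equation]{Uniqueness, non-degeneracy and stability of the ground states for the Kawahara equation and a fourth order NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ground state of $\phi''''+b\phi''+\om\phi=f(\phi)$ on the line is even, non-degenerate and unique up to symmetries, at every frequency for which the linear part is positive definite, in two cases. The first is $f(u)=|u|^{p-1}u$ with any $p>1$ and $b\le0$. The second is $f(u)=u^p$ with any integer $p\ge2$ and any $b$. This covers the oscillatory waves of the classical and the modified Kawahara equations, and the pure quartic solitons.

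In both cases, each normalized wave is orbitally stable, with no Vakhitov--Kolokolov hypothesis. For the remaining parameters, orbital stability holds for all but countably many masses. Spectral stability holds without exception, also for fourth order NLS in any dimension. Finally, we show that uniqueness at fixed mass can fail.
\end{abstract}

\maketitle

\section{Introduction}

Our main object is the generalized Kawahara equation
\begin{equation}\label{kaw}
u_t+u_{xxxxx}+bu_{xxx}-(f(u))_x=0,\qquad x\in\R,
\end{equation}
a model for capillary-gravity and plasma waves. Here $b\in\R$, and either $f(u)=|u|^{p-1}u$ with $p>1$, or $f(u)=u^p$ with an integer $p\ge 2$. We also treat the fourth order Schr\"odinger equations
\begin{equation}\label{nls}
iu_t+\Delta^2u+\mathcal Au-|u|^{p-1}u=0,\qquad x\in\R^d,
\end{equation}
where $\mathcal A=b\Delta$ or $\mathcal A=\pm(\vec b\cdot\nabla)^2$. Traveling waves $\phi(x+\om t)$ of \eqref{kaw}, and real standing waves $e^{-i\om t}\phi$ of \eqref{nls} in $d=1$, are described by
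\begin{equation}\label{prof}
\phi''''+b\phi''+\om\phi=f(\phi),\qquad \phi\in H^2(\R).
\end{equation}
The linear part is positive definite exactly when $\om>\om_*:=\frac14\max(b,0)^2$. Put $q=p+1$, $F(u)=uf(u)/q$, $\|\cdot\|=\|\cdot\|_{L^2}$ and
$$
I[u]=\int_\R\tfrac12|u''|^2-\tfrac b2|u'|^2-F(u)\,dx,\qquad S_\om[u]=I[u]+\tfrac\om2\|u\|^2 .
$$
A \emph{ground state} is a real non-trivial solution of \eqref{prof} with the least action $S_\om$. It is \emph{non-degenerate} if the kernel of
$$
\cl_+=\p_x^4+b\p_x^2+\om-f'(\phi)
$$
is spanned by $\phi'$. For $1<p<9$, a \emph{normalized wave} of mass $\la$ is a real minimizer for
\begin{equation}\label{min}
m_b(\la)=\inf\{I[u]:u\in H^2(\R),\ \|u\|^2=\la\}.
\end{equation}
We call $\la$ \emph{admissible} if $m_b(\la)<-\om_*\la/2$. All large masses are admissible. For $f(u)=|u|^{p-1}u$, the admissible masses are all $\la>0$ if $p<5$, and all $\la$ above a threshold if $5\le p<9$, see \cite{PS,FJMM}.

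\subsection{Previous results}

\subsubsection{The Kawahara model}
Levandosky \cite{L1} constructed ground states and studied the stability of the set that they form. Posukhovskyi and Stefanov \cite{PS} constructed normalized waves, and proved that they are spectrally stable if $\dpr{\cl_+^{-1}\phi}{\phi}\ne0$. They left open the removal of this hypothesis, the non-degeneracy and uniqueness of the waves, and the question whether the mass determines $\om$.

For $b\le-2\sqrt\om$, the linear part factors into two second order operators with a maximum principle. In this range, uniqueness and non-degeneracy go back to Amick--Toland \cite{AT} and Buffoni--Champneys--Toland \cite{BCT}, see also \cite{BCSN}. Albert \cite{A} analyzed explicit waves, and Kabakouala and Molinet \cite{KM} obtained orbital stability near explicit waves and at low speeds. For $|b|<2\sqrt\om$ the waves have oscillating tails and the factorization is lost. We know of no earlier proof of uniqueness or non-degeneracy throughout this range for any $p$, nor for the pure biharmonic case $b=0$.

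\subsubsection{Fourth order NLS model}
Bonheure, Casteras, dos Santos and Nascimento \cite{BCSN} proved orbital stability of an individual wave, assuming non-degeneracy and $\dpr{\cl_+^{-1}\phi}{\phi}<0$. Fern\'andez, Jeanjean, Mandel and Mari\c s \cite{FJMM} found the sharp existence range for $b>0$, and proved stability of the \emph{set} of minimizers by the method of \cite{CL}. For odd integers $p$, evenness of ground states follows from the Fourier methods of Lenzmann--Sok \cite{LS} and Bugiera--Lenzmann--Sok \cite{BLS}. Recent asymptotic and numerical results, including turning points of mass-energy curves, are discussed by Klein and Roudenko \cite{KR}.

\subsection{Main results: Kawahara waves}
We distinguish three cases, of which the first two overlap.
\begin{itemize}
\item[(A)] $f(u)=|u|^{p-1}u$, with $p>1$ and $b\le0$.
\item[(B)] $f(u)=u^p$, with an integer $p\ge2$ and $b\in\R$.
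\item[(C)] $f(u)=|u|^{p-1}u$, with $p>1$ not an odd integer and $b>0$.
\end{itemize}
By symmetries we mean translations and, when $f$ is odd, the change of sign.

\subsubsection{Kawahara waves: uniqueness}

\begin{theorem}[Uniqueness and non-degeneracy]\label{t:uniq}
Assume {\rm(A)} or {\rm(B)}, and let $\om>\om_*$. Then \eqref{prof} has exactly one ground state $\phi_\om$, up to symmetries. It can be taken even, and
$$\Ker\cl_+=\operatorname{span}\{\phi_\om'\}.$$
In case {\rm(B)}, $\phi_\om$ can be normalized to have a positive Fourier transform, and no other non-trivial solution has a non-negative one.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The theorem includes $\phi''''+b\phi''+\phi=\phi^2$ and $\phi''''+b\phi''+\phi=\phi^3$ for all $b<2$. It also includes $\phi''''+\phi=|\phi|^{p-1}\phi$ for all $p>1$.
\item We expect the conclusion in case (C) too, but we have not proved it. There we show only that the number of ground states, up to symmetries, is finite for all $\om$ outside a discrete set (Proposition \ref{p:finite}).
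\end{itemize}

\subsubsection{Kawahara waves: stability}
The notions of stability are recalled in Definition \ref{d:stab}.

\begin{theorem}[Stability of the normalized waves]\label{t:stab}
Let $1<p<9$ and let $\la$ be admissible.
\begin{enumerate}
\item Every normalized wave of mass $\la$ is spectrally stable.
\item In cases {\rm(A)} and {\rm(B)}, every such wave is non-degenerate and orbitally stable. For all but countably many $\la$, it is unique up to symmetries.
\item In case {\rm(C)}, for all but countably many $\la$, there are finitely many such waves up to symmetries, and each is orbitally stable.
\end{enumerate}
\end{theorem}

We do not claim that $\dpr{\cl_+^{-1}\phi}{\phi}\neq0$; the proof does not need it. The next result answers the question of \cite{PS} on the Lagrange multiplier in the negative.

\begin{theorem}[Non-uniqueness at fixed mass]\label{t:non}
There is $p_0<5$ with the following property. If $f(u)=|u|^{p-1}u$, $p_0<p<5$ and $b>0$, then for some $\la>0$ there are two normalized waves of mass $\la$ with different values of $\om$.
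\end{theorem}

\subsection{Main results: fourth order NLS waves}
For \eqref{nls}, normalized waves are defined as in \eqref{min}, with the energy $\frac12\dpr{(\Delta^2+\mathcal A)u}{u}-\frac1q\|u\|_{L^q}^q$.

\begin{theorem}[Stability for the fourth order NLS]\label{t:nls}
Let $d\ge1$ and $1<p<1+\frac8d$. Every normalized wave of \eqref{nls} is spectrally stable. Suppose that $d=1$ and $\mathcal A=b\p_x^2$. If $b\le0$ or $p\in\{3,5,7\}$, every normalized wave of admissible mass is orbitally stable. For the other values of $b$ and $p$, this holds for all but countably many admissible masses.
\end{theorem}

Section \ref{s:pre} collects preliminary facts. We prove Theorem \ref{t:uniq} in Section \ref{s:A} for case (A), and in Section \ref{s:B} for case (B). Section \ref{s:an} establishes analytic dependence on the parameters, despite the limited smoothness of $f$. Section \ref{s:stab} contains the proofs of the other three theorems.

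\section{Preliminaries}\label{s:pre}

\subsection{The rescaled profile equation}
The substitution $\phi(x)=\om^{1/(p-1)}u(\om^{1/4}x)$ replaces $(b,\om)$ by $(b/\sqrt\om,1)$. So, when the frequency is fixed, we consider
\begin{equation}\label{ode}
u''''+bu''+G'(u)=0,\qquad G(s)=\tfrac12s^2-F(s),\qquad b<2 .
\end{equation}
Let $Q_b(u)=\int (u'')^2-b(u')^2+u^2$, and let $K_b$ be the Green's function of $\p_x^4+b\p_x^2+1$. It decays exponentially together with three derivatives, locally uniformly in $b<2$. Solutions in $H^2(\R)$ satisfy $u=K_b*f(u)$ and belong to $H^5$. They decay exponentially, as do the elements of $\Ker\cl_+$. If $c$ is continuous and tends to $1$ at one end of the line, then the solutions of $w''''+bw''+cw=0$ that are in $H^4$ near that end form a plane. In particular $\dim\Ker\cl_+\le2$.

We write $n(\cdot)$ for the number of negative eigenvalues. Every non-trivial solution has $\dpr{\cl_+u}{u}=-(p-1)Q_b(u)<0$, so $n(\cl_+)\geq 1$. By concentration compactness (see \cite{L1,FJMM}), the quotient
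$$R_b(u)=Q_b(u)\Big(\int uf(u)\Big)^{-2/q}$$
attains its minimum on $\{\int uf(u)>0\}$. The minimizers are the positive multiples of the ground states. Consequently, ground states have $n(\cl_+)=1$.

For a solution that decays at one end, conservation of the Hamiltonian reads
\begin{equation}\label{ham}
u'u'''=\tfrac12(u'')^2-\tfrac b2(u')^2-G(u).
\end{equation}
Thus $(u'')^2=2G(u)$ at critical points. The positive zero of $G$ is
$$s_*=(q/2)^{1/(p-1)}\in(1,\sqrt e).$$
Hence a solution in $H^2(\R)$ satisfies $\|u\|_{L^\infty}\le s_*$ if $f$ is odd, or if $\max u=\max|u|$.

\subsection{Solutions of Morse index one}

\begin{lemma}\label{l:comp}
Let $b_n\to b<2$. Let $u_n$ be solutions of \eqref{ode} with parameters $b_n$, such that $n(\cl_+)=1$ and $|u_n(0)|=\|u_n\|_{L^\infty}\le s_*$. Then a subsequence converges in $H^4$ to a solution with $n(\cl_+)=1$.
\end{lemma}

\begin{proof}
We omit the index $n$. From $u=K_b*f(u)$ we get uniform bounds in $C^4$, and $|u(0)|\ge c>0$. Integration by parts gives, for $\chi\in C_c^\infty$,
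$$
Q_b(\chi u)=\int\chi^2uf(u)+\int u^2(\chi'')^2+\big(2(u')^2-4uu''-bu^2\big)(\chi')^2 .
$$
Take $\chi(x)=\chi_0((x-y)/R)$, where $R\ge1$, $\chi_0(0)=1$ and $\chi_0$ is supported in $(-1,1)$. Then
$$
\dpr{\cl_+(\chi u)}{\chi u}=-(p-1)Q_b(\chi u)+O(1/R)\le-c\,u(y)^2+C/R .
$$
Use this with the centers $0$ and $y$, and $R=|y|/2$. The two test functions have disjoint supports, and the form is negative on the first when $|y|$ is large. Since $n(\cl_+)=1$, it follows that $u(y)^2\le C/|y|$.

So $|u|^{p-1}$ is uniformly small outside a fixed interval, and $u=K_b*f(u)$ yields uniform exponential decay. The Arzel\`a--Ascoli theorem now gives convergence in $H^4$. The limit is non-trivial and has $n(\cl_+)\le1$.
\end{proof}

\begin{lemma}\label{l:zero}
Let $f(u)=|u|^{p-1}u$, and let $u$ be a solution with $n(\cl_+)=1$. Then all zeros of $u$ are simple. If $b<-2$, there are none.
\end{lemma}

\begin{proof}
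Let $\cl_-=\p_x^4+b\p_x^2+1-|u|^{p-1}$, so that $\cl_-u=0$. If $\cl_-$ had a negative eigenvalue, it would be non-positive on a plane. Since $u\ne0$ a.e., $\cl_+$ would be negative definite on that plane. Thus $\cl_-\ge0$.

If $u(y)=u'(y)=0$, then $u\mathbf 1_{x>y}$ is in $H^2$ and the form of $\cl_-$ vanishes on it. It therefore solves $\cl_-w=0$, which contradicts uniqueness for the initial value problem.

If $b<-2$, then $K_b>0$. With $W=|u|^{(p-1)/2}$, the inequality $\cl_-\geq0$ says that $Wu$ is a top eigenfunction of $h\mapsto W\,K_b*(Wh)$. By the Perron--Frobenius theorem, $u=K_b*(W^2u)$ has a strict sign.
\end{proof}

\subsection{Normalized waves}
The next lemma is known for $f(u)=|u|^{p-1}u$, see \cite{BCSN,FJMM,PS}. We include a proof which also covers even powers. Let $\Omega_\la$ be the set of Lagrange multipliers $\om$ of the normalized waves of mass $\la$.

\begin{lemma}\label{l:norm}
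Let $1<p<9$ and let $\la$ be admissible.
\begin{enumerate}
\item If $\|u_n\|^2\to\la$ and $I[u_n]\to m_b(\la)$, then a subsequence converges in $H^2$, after translations, to a minimizer.
\item $\Omega_\la$ is a compact subset of $(\om_*,\infty)$, and normalized waves are ground states.
\item If $\la<\la'$, then $\max\Omega_\la<\min\Omega_{\la'}$.
\item Let $f(u)=|u|^{p-1}u$. Allowing complex functions does not change $m_b(\la)$, and (1) remains true. Complex minimizers are real up to a constant phase.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\|u_n\|^2=\la$. The Gagliardo--Nirenberg inequality bounds $u_n$ in $H^2$. The quadratic part of $I[w]$ is at least $-\om_*\|w\|^2/2$, so admissibility keeps $\|u_n\|_{L^\infty}$ away from zero. After translations, $u_n\rightharpoonup u\ne0$.

If $\|w\|^2=t\la$ with $0<t<1$, then $I[w]>t\,m_b(\la)$. This follows from admissibility when $\int F(w)\le0$, and from $I[w]>tI[w/\sqrt t]$ otherwise. Since $I[u_n]=I[u]+I[u_n-u]+o(1)$ by the Brezis--Lieb lemma, we must have $\|u\|^2=\la$. Strong convergence follows.

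(2) A minimizer $\phi$ has $\int\phi f(\phi)>0$, and
$$\om\la=-2m_b(\la)+(1-\tfrac2q)\int\phi f(\phi)>\om_*\la.$$
Compactness follows from (1). For any non-trivial solution $w$ of \eqref{prof}, the function $t\mapsto S_\om[tw]$, $t>0$, has a strict maximum at $t=1$. Choosing $\|tw\|^2=\la$, we get $S_\om[w]\ge S_\om[tw]\ge S_\om[\phi]$.

(3) The same strict maximum gives $m_b(\la)+\frac\om2\la>m_b(\la')+\frac\om2\la'$ for $\om\in\Omega_\la$. Add this to the inequality with $\la$ and $\la'$ interchanged.

(4) Write $u=\sqrt{t_1}\,w_1+i\sqrt{t_2}\,w_2$, with $w_j$ real, $\|w_j\|^2=\la$ and $t_1+t_2=1$. Convexity gives
\begin{equation}\label{cvx}
I[u]\ge t_1I[w_1]+t_2I[w_2]\ge m_b(\la).
\end{equation}
If $t_1t_2>0$ and equality holds, then $w_1,w_2$ are minimizers with $w_1^2=w_2^2$. So $w_1=\pm w_2\neq0$ on some interval. They then solve the same ODE, and $w_1=\pm w_2$ everywhere. The proof of (1) is unchanged.
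\end{proof}

\subsection{Linearized problems and stability}
Linearization leads to the eigenvalue problem $\cj\cl z=\mu z$. For \eqref{kaw}, $\cj=\p_x$ and $\cl=\cl_+$. For \eqref{nls},
$$
\cj=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \cl=\begin{pmatrix}\cl_+&0\\0&\cl_-\end{pmatrix},\quad
\begin{aligned}\cl_+&=\Delta^2+\mathcal A+\om-p|\phi|^{p-1},\\ \cl_-&=\Delta^2+\mathcal A+\om-|\phi|^{p-1}.\end{aligned}
$$

\begin{definition}\label{d:stab}
The wave $\phi$ is \emph{spectrally stable} if $\cj\cl$ has no eigenvalue with $\Re\mu\ne0$.

Let $D(u)$ be the $H^2$ distance from $u$ to the set of translates of $\phi$; for \eqref{nls} we also allow phase rotations. The wave is \emph{orbitally stable} if for each $\ve>0$ there is $\delta>0$ with the following property. Every solution $u\in C([0,t_*);H^2)$ that conserves mass and energy, and has $D(u(0))<\delta$, satisfies $D(u(t))<\ve$ for all $t<t_*$.
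\end{definition}

Such solutions exist for \eqref{nls}, and for \eqref{kaw} with $f(u)=u^p$; see the references in \cite{FJMM,KM}. We do not study the Cauchy problem.

\section{Variational construction in the case $b\le0$}\label{s:A}

In this section $f(u)=|u|^{p-1}u$ and $\be=-b\ge0$. Let $s_0=p^{-1/(p-1)}<1$. Then $G''(s)\ge0$ for $|s|\le s_0$, and $G''(s)\le0$ for $|s|\ge s_0$. Also, $G$ increases on $[0,1]$, and $\max G=G(1)$.

\begin{definition}
A \emph{half-wave} is a solution $u\in H^4(-\infty,0)$ of \eqref{ode} with $u'(0)=0$, such that for some $\ell>0$,
$$|u|\le s_0\ \text{ on }(-\infty,-\ell],\qquad u(-\ell)=s_0,\qquad u'>0\ \text{ on }(-\ell,0).$$
\end{definition}

Thus a half-wave may oscillate, but only in the region where $G$ is convex. We first show that half-waves obey a comparison principle, and then that ground states are made of half-waves.

\subsection{A comparison principle}
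The first lemma is in the spirit of Leighton and Nehari \cite{LN}. For a solution of
\begin{equation}\label{lin}
w''''-\be w''+c(x)w=0
\end{equation}
put $Z[w]=(Z_1,Z_2,Z_3,Z_4)=(w,w',w'',w'''-\be w')$. Then
\begin{equation}\label{sys}
Z_1'=Z_2,\quad Z_2'=Z_3,\quad Z_3'=Z_4+\be Z_2,\quad Z_4'=-cZ_1 .
\end{equation}
If $w$ is in $H^4$ near $-\infty$, then
\begin{equation}\label{en}
(Z_2Z_3-Z_1Z_4)(x)=\int_{-\infty}^x(w'')^2+\be(w')^2+cw^2 .
\end{equation}

\begin{lemma}\label{l:cone}
Let $c$ be continuous, with $c(-\infty)=1$, $c\ge0$ on $(-\infty,x_0]$ and $c\le0$ on $[x_0,x_1]$. Let $w\in H^4(-\infty,x_1)$ be a non-trivial solution of \eqref{lin} with $w(x_0)=0$. Then $w'(x_0)\ne0$. If $w'(x_0)>0$, all components of $Z[w]$ are positive on $(x_0,x_1]$.
\end{lemma}

\begin{proof}
For $x\le x_0$, the quantity \eqref{en} is positive for every non-trivial decaying solution $y$. Hence $y\mapsto(y(x),y'(x))$ is a bijection from the plane of decaying solutions to $\R^2$. In particular $w'(x_0)\ne0$. Assume $w'(x_0)>0$. Then \eqref{en} gives $w''(x_0)>0$.

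Let $v$ be the decaying solution with $v(x_0)=1$ and $v'(x_0)=0$. The function $W=vw'-v'w$ does not vanish on $(-\infty,x_0]$, so it is positive there. Put $N=vZ_4[w]-wZ_4[v]$. Then $N'=v'Z_4[w]-w'Z_4[v]$. For fixed $x\le x_0$, the solution $y=w'(x)v-v'(x)w$ satisfies
$$y(x)=W(x),\qquad y'(x)=0,\qquad Z_4[y](x)=-N'(x).$$
So \eqref{en} gives $W(x)N'(x)>0$. Since $N(-\infty)=0$, we obtain $Z_4[w](x_0)=N(x_0)>0$. Finally, the system \eqref{sys} has non-negative coefficients on $[x_0,x_1]$.
\end{proof}

\begin{lemma}\label{l:order}
Distinct half-waves $u_1,u_2$ have distinct values at $0$. If $u_1(0)>u_2(0)\ge1$, then $u_1'''(0)>u_2'''(0)$.
\end{lemma}

\begin{proof}
Let $U_j(x)=u_j(x-\ell_j)$, $\ell=\min(\ell_1,\ell_2)$ and $w=U_1-U_2$. Then $w$ solves \eqref{lin} with $c=\int_0^1G''(U_2+tw)\,dt$, and $w(0)=0$. If $w\equiv0$, then $\ell_1=\ell_2$ and $u_1=u_2$. Otherwise, Lemma \ref{l:cone} applies with $x_0=0$ and $x_1=\ell$. After relabeling, all components of $Z[w](\ell)$ are positive.

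In particular $U_1'(\ell)>0$. So $\ell=\ell_2<\ell_1$, and $u_1(0)>U_1(\ell_2)>u_2(0)$. The function $P=U_1'''-\be U_1'$ satisfies $P(\ell_2)>u_2'''(0)$. If $u_2(0)\ge1$, then $P'=-G'(U_1)>0$ on $(\ell_2,\ell_1)$. Therefore $u_1'''(0)=P(\ell_1)>u_2'''(0)$.
\end{proof}

\subsection{A minimization problem on the half-line}
For an interval $E$, let
$$J_E[u]=\int_E\tfrac12(u'')^2+\tfrac\be2(u')^2+G(u)\,dx .$$
For $0<a<s_*$, define
$$
T(a)=\inf\{J_{(-\infty,0)}[u]:\ u\in H^2(-\infty,0),\ |u|\le a,\ u(0)=a,\ u'(0)=0\}.
$$
Since $G(s)\ge c_as^2$ on $[-a,a]$, the infimum is positive and attained. Since $G(ts)\le t^2G(s)$ for $t\ge1$, multiplying competitors by $a/h$ gives
\begin{equation}\label{scale}
T(h)\ge(h/a)^2\,T(a),\qquad 0<h\le a .
\end{equation}

\begin{lemma}\label{l:half}
Let $w\in H^2(y,0)$ satisfy $w(y)=\frac a2\le w\le a=w(0)$ and $w'(0)=0$. Then $J_{(y,0)}[w]\ge\frac12T(a)$.
\end{lemma}

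\begin{proof}
Extend $w$ by $a-w(2y-x)$ on $[2y,y]$, and by zero on $(-\infty,2y]$. The result is a competitor for $T(a)$. It therefore suffices to show that $G(a(1-t))\le G(at)$ for $\frac12\le t\le1$. On this interval $t^q-(1-t)^q$ is convex, and it agrees with $2t-1=t^2-(1-t)^2$ at the endpoints. Hence
$$G(at)-G(a(1-t))\ge(2t-1)G(a)\ge0.\qedhere$$
\end{proof}

The following proposition is the core of the argument. Its first step uses the clipping technique of Kalies and VanderVorst \cite{KV}.

\begin{proposition}\label{p:shape}
For $1\le a<s_*$, every minimizer $u$ for $T(a)$ is a half-wave.
\end{proposition}

\begin{proof}
\emph{Step 1: clipping.} Suppose that $(u,u')(y_1)=\pm(u,u')(y_2)$ for some $y_1<y_2\le0$. Replacing $u$ on $(-\infty,y_2]$ by $\pm u(\cdot+y_1-y_2)$ lowers the action by $J_{(y_1,y_2)}[u]$. So $u\equiv0$ on $(y_1,y_2)$. Taking $y_2=0$, we find that $|u|<a$ on $(-\infty,0)$. Hence $u$ solves \eqref{ode} and lies in $H^4$. It cannot vanish on an interval, so no such pair $y_1,y_2$ exists.

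By \eqref{ham}, $u''(0)=-\sqrt{2G(a)}<0$. If $u'>0$ on $(-\infty,0)$, we are done. Otherwise, let $x_1<0$ be the largest negative critical point, so that $u'>0$ on $(x_1,0)$.

We claim that $\mu:=u(x_1)\le0$. On $[x_1,0]$, write $u'=\psi(u)$, where $\psi\ge0$ is continuous and $\psi(\mu)=0$. If $\mu>0$, then $u''(x_1)>0$ by \eqref{ham}. Let $y$ be the last point before $x_1$ with $u(y)=\mu$. The function $u'-\psi(u)$ is non-negative at $y$, and negative just to the left of $x_1$. So it vanishes at some $y_1\in[y,x_1)$. This produces a forbidden pair, and proves the claim.

Let $h=\max_{(-\infty,x_1]}|u|$. This maximum is attained at a critical point $x_2\le x_1$. It remains to show that $h<s_0$.

\emph{Step 2: $h<1$.} By Step 1, $u$ has a zero $z\in[x_1,0)$, and $|u|\le h$ on $(-\infty,z]$. The interval $(-\infty,x_2)$ carries action at least $T(h)$. By Lemma \ref{l:half}, the intervals $(x_2,z)$ and $(z,0)$ carry at least $\frac12T(h)$ and $\frac12T(a)$. Thus $T(a)\ge3T(h)$. By \eqref{scale},
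$$h^2\le a^2/3<e/3<1 .$$

\emph{Step 3: a differential inequality.} Let $v=\pm u$, with the sign chosen so that $v(x_2)=-h$. Then $v''(x_2)=\sqrt{2G(h)}$. Since $vG'(v)\ge0$ on $(-\infty,x_2]$, multiplying the equation by $v$ and integrating gives $v'''(x_2)>0$. Because $v'(0)=0$, there is a first zero $x_3\in(x_2,0)$ of $v'''$. On $(x_2,x_3]$, both $v'$ and $v''$ are positive and increasing. Put $Y=\frac12(v'')^2$. By \eqref{ham},
\begin{equation}\label{Y}
G(h)<Y(x_3)\le G(v(x_3))\le G(1).
\end{equation}
It follows that $v(x_3)>h$.

We may therefore use $t=v+h\in(0,2h]$ as the independent variable. Since $v''$ increases, $(v')^2=2\int_0^tv''\,dt\le2tv''$. Since $G(s)$ is a concave function of $s^2$,
$$G(h)-G(v)\ge k(h^2-v^2)=kt(2h-t),\qquad k=\frac{G'(h)}{2h}.$$
Let $H=Y-G(h)\ge0$. Using \eqref{ham} and $\be\ge0$, we get
$$
\frac{dH}{dt}=\frac{v''}{(v')^2}\,v'v'''\ge\frac{v'v'''}{2t}\ge\frac{H+kt(2h-t)}{2t}.
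$$
Equivalently, $\frac{d}{dt}(t^{-1/2}H)\ge\frac k2(2ht^{-1/2}-t^{1/2})$. Integration over $(0,2h)$ gives $H(2h)\ge\frac83kh^2=\frac43hG'(h)$. As $Y$ increases, \eqref{Y} yields
\begin{equation}\label{chi}
\chi(h):=G(h)+\tfrac43hG'(h)<G(1).
\end{equation}

\emph{Step 4: $h<s_0$.} The function $\chi(h)$ is concave in $h^2$, and $\chi(1)=G(1)$. A direct computation gives
$$
\frac{\chi(s_0)}{G(1)}=\frac{11+14/p}{3\,p^{2/(p-1)}} .
$$
Let $\tau=p^{-1/2}\in(0,1)$. Since $\log p\le(p-1)\tau$,
$$3p^{2/(p-1)}\le3e^{2\tau}\le3+6\tau+3(e^2-3)\tau^2<11+14\tau^2 .$$
Thus $\chi\ge G(1)$ on $[s_0,1]$, and \eqref{chi} forces $h<s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:uniq} in case (A)}
By Proposition \ref{p:shape} and Lemma \ref{l:order}, the minimizer $u_a$ is unique for $1\le a<s_*$, and $\gamma(a)=u_a'''(0)$ is increasing.

The function $\gamma$ is also continuous. Indeed, let $a_n\to a$. Testing with $(a_n/a)u_a$ gives $\limsup T(a_n)\le T(a)$. So $u_{a_n}$ is bounded in $H^2$, and in $H^4$ by the equation. Every weak limit is a minimizer for $T(a)$, and hence equals $u_a$.

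Multiplying the equation by $u_1$ shows that $\gamma(1)<0$. Suppose that $\gamma\le0$ on all of $[1,s_*)$. As $a\to s_*$, the Cauchy data of $u_a$ at $0$ converge to $(s_*,0,0,\gamma_*)$ with $\gamma_*\le0$. The solution with these data must be at most $s_*$ to the left of $0$. However, it equals
$$s_*+\tfrac16\gamma_*x^3-\tfrac1{24}G'(s_*)x^4+o(x^4),$$
and $G'(s_*)<0$. This is a contradiction. So $\gamma(a^*)=0$ for some $a^*\in(1,s_*)$. The even extension $U$ of $u_{a^*}$ solves \eqref{ode} on $\R$, and $S_1[U]=2T(a^*)$.

\emph{Uniqueness.} Let $\phi$ be any non-trivial solution. Using the symmetries, arrange that $\phi(0)=\|\phi\|_{L^\infty}$, and put $t=a^*/\phi(0)$. Both halves of $t\phi$ are competitors for $T(a^*)$. Therefore
$$S_1[\phi]\ge S_1[t\phi]\ge2T(a^*)=S_1[U].$$
Equality forces $t=1$, and forces both halves to be minimizers. That is, $\phi=U$.

\emph{Non-degeneracy.} Suppose that $\dim\Ker\cl_+=2$. Then the kernel contains some $w\ne0$ with $w(-\ell)=0$. By Lemma \ref{l:cone} with $c=G''(U)$, we may assume that all components of $Z[w](0)$ are positive. For two solutions of \eqref{lin}, the expression
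$$Z_1[v]Z_4[w]-Z_2[v]Z_3[w]+Z_3[v]Z_2[w]-Z_4[v]Z_1[w]$$
is constant, so it vanishes when both lie in the kernel. Take $v(x)=w(-x)$. At $x=0$ the expression equals $2(Z_1[w]Z_4[w]+Z_2[w]Z_3[w])>0$, a contradiction. \qed

\section{Ground states for integer powers}\label{s:B}

In this section $f(u)=u^p$, with an integer $p\ge2$, and $b<2$. We write $u(x)=\int\hat u(\xi)e^{ix\xi}d\xi$. Then
\begin{equation}\label{multi}
\int u_1\cdots u_q\,dx=2\pi\int_\Sigma\hat u_1(\xi_1)\cdots\hat u_q(\xi_q)\,d\xi_1\cdots d\xi_p,
\end{equation}
where $\Sigma=\{\xi_1+\dots+\xi_q=0\}$. Let $\mathcal P_b$ be the set of non-trivial solutions with $\hat u\ge0$. Such a solution is even, and $u(0)=\|u\|_{L^\infty}\le s_*$. Moreover, $g=\hat u$ satisfies
\begin{equation}\label{four}
(\xi^4-b\xi^2+1)g=g^{*p}.
\end{equation}
Exponential decay makes $g$ real analytic, so $g>0$ a.e. Then \eqref{four} gives $g>0$ everywhere.

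\subsection{Positivity of the Fourier transform}
We recall an argument from \cite{LS,BLS}. For real $u\in H^2$, let $u^\#$ be the function with Fourier transform $|\hat u|$. Then
\begin{equation}\label{sharp}
Q_b(u^\#)=Q_b(u),\qquad \int(u^\#)^q\ge\int u^q .
\end{equation}
If $u$ is a ground state, equality holds, and $u^\#$ is a ground state too. So $u^\#\in\mathcal P_b$, and $\hat u=e^{i\theta}|\hat u|$ with $\theta$ continuous. Equality in \eqref{sharp} means that $\sum\theta(\xi_j)\in2\pi\mathbf Z$ on $\Sigma$. Since $q\ge3$, the function $\theta$ is affine. Also $e^{i\theta(0)}=\pm1$ and $e^{iq\theta(0)}=1$. Hence every ground state belongs to $\mathcal P_b$, up to symmetries.

\subsection{Non-degeneracy}

\begin{proposition}\label{p:nd}
If $u\in\mathcal P_b$, then $n(\cl_+)=1$ and $\Ker\cl_+=\operatorname{span}\{u'\}$.
\end{proposition}

\begin{proof}
Let $v\in H^2$ be real and odd. Write $\hat v=i\theta g$, with $\theta$ real and odd. Consider the symmetric measure $d\nu=2\pi g(\xi_1)\cdots g(\xi_q)\,d\xi_1\cdots d\xi_p$ on $\Sigma$. By \eqref{four} and \eqref{multi},
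$$Q_b(v)=\int\theta(\xi_1)^2\,d\nu,\qquad \int u^{p-1}v^2=-\int\theta(\xi_1)\theta(\xi_2)\,d\nu .$$
Therefore
\begin{equation}\label{square}
\dpr{\cl_+v}{v}=\frac1q\int_\Sigma\big(\theta(\xi_1)+\dots+\theta(\xi_q)\big)^2\,d\nu\ge0 .
\end{equation}
If equality holds, then $v\in\Ker\cl_+$, so $\theta$ is continuous. It is additive by \eqref{square}, and hence linear. Thus $v$ is a multiple of $u'$.

Next, suppose that the form of $\cl_+$ is non-positive on a plane of even functions. This plane contains some $v\ne0$ with $v(0)=0$. Since also $v'(0)=0$, the odd function $w=\operatorname{sgn}(x)v$ belongs to $H^2$, and the form has the same value on $w$ as on $v$. So $w=cu'$. But $w'(0)=0$, while $u''(0)=-\int\xi^2g<0$. Hence $c=0$, a contradiction.

Consequently, $\cl_+$ has at most one non-positive eigenvalue on even functions. It has a negative one, because $\dpr{\cl_+u}{u}<0$.
\end{proof}

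\subsection{Proof of Theorem \ref{t:uniq} in case (B)}
It remains to show that the non-empty set $\mathcal P_b$ has only one element. We use continuation in a parameter, as Frank and Lenzmann \cite{FL} did for the fractional Laplacian.

Let $u_0\in\mathcal P_{b_0}$. By Proposition \ref{p:nd} and the implicit function theorem, the even solutions near $(u_0,b_0)$ form a single analytic curve $b\mapsto u_b\in H^2$. We claim that $u_b\in\mathcal P_b$ for $b$ near $b_0$.

Let $X$ be the space of even $v\in H^2$ with $\int u_0^pv=0$. This is the orthogonal complement of $u_0$ for the form of $\cl_+$, so the form is coercive on $X$ by Proposition \ref{p:nd}. On $X$, the Hessian of $R_{b_0}$ at $u_0$ is a positive multiple of this form. Hence $R_b$ is strictly convex on a fixed ball $\mathcal B$ about $u_0$ in $u_0+X$, for all $b$ near $b_0$. Since $\hat u_0\ge0$,
$$\|u_b^\#-u_0\|_{H^2}\le\|u_b-u_0\|_{H^2}.$$
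So both $u_b$ and $u_b^\#$ have positive multiples in $\mathcal B$. The multiple of $u_b$ is a critical point, and thus the only minimizer of $R_b$ in $\mathcal B$. By \eqref{sharp}, $R_b(u_b^\#)\le R_b(u_b)$. Therefore $u_b$ is a positive multiple of $u_b^\#$, which proves the claim.

Together with Lemma \ref{l:comp}, the claim shows that the number of elements of $\mathcal P_b$ is finite and locally constant on $(-\infty,2)$. We compute it at $b=-2$, where $K(x)=\frac14(1+|x|)e^{-|x|}$.

Let $u\in\mathcal P_{-2}$ and $V=pu^{p-1}$. Then $V>0$ a.e.; for even $p$ this follows from $u=K*u^p$. On odd functions, the compact operator $h\mapsto V^{1/2}K*(V^{1/2}h)$ is represented on $(0,\infty)$ by the kernel
$$V^{1/2}(x)\big(K(x-y)-K(x+y)\big)V^{1/2}(y),$$
which is positive a.e. By \eqref{square}, its top eigenvalue is $1$, with eigenfunction $V^{1/2}u'$. The Perron--Frobenius theorem shows that $u'=K*(Vu')$ has a strict sign on $(0,\infty)$. So $u$ is positive and decreases in $|x|$. Also $u(0)>1$, since $\int uG'(u)<0$.

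Thus $u$ restricts to a half-wave with $u(0)>1$ and $u'''(0)=0$. By Lemma \ref{l:order}, there is at most one such function. \qed

\section{Analytic dependence on the parameters}\label{s:an}

When $p$ is not an odd integer, $|u|^{p-1}u$ is not smooth at zero. For $|b|<2$, the waves vanish infinitely often. We recover analyticity from the homogeneity of $f$ and the simplicity of the zeros.

\subsection{A local description of the set of solutions}
Let $f(u)=|u|^{p-1}u$. Let $\mathcal X$ be the space of pairs $(u,b)$, where $|b|<2$ and $u$ is a non-trivial solution of \eqref{ode}, taken modulo translations. We give $\mathcal X$ the topology induced by $H^4\times\R$.

\begin{lemma}\label{l:chart}
Suppose that $(u_0,b_0)\in\mathcal X$ has $n(\cl_+)=1$. There are an open rectangle in the $(r,b)$ plane, and real analytic functions $\Theta$ and $M$ on it, with values in $\R^2$ and $\R$, such that the following hold.
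\begin{enumerate}
\item The set $\{\Theta=0\}$ is homeomorphic to a neighborhood of $(u_0,b_0)$ in $\mathcal X$, by a map $(r,b)\mapsto(u_{r,b},b)$. On this set, $M(r,b)=\|u_{r,b}\|^2$.
\item If $\Theta=\p_r\Theta=0$ at $(r,b)$, then $\dim\Ker\cl_+=2$ at $u_{r,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=2-4\alpha^2$ with $0<\alpha<1$, and put $y=u''+2\alpha u'+u$. The equation becomes $y''-2\alpha y'+y=f(u)$. Introduce the variables
$$(u,u')=r(\cos\theta,-\sin\theta),\qquad \eta=(y,y')/r,\qquad \varrho=r^{p-1}.$$
With $\sigma=r'/r=-\eta_1\sin\theta-2\alpha\sin^2\theta$, they satisfy
\begin{align*}
\theta'&=1-\alpha\sin2\theta-\eta_1\cos\theta, & \varrho'&=(p-1)\sigma\varrho,\\
\eta_1'&=\eta_2-\sigma\eta_1, & \eta_2'&=(2\alpha-\sigma)\eta_2-\eta_1+\varrho f(\cos\theta).
\end{align*}
Near $(\varrho,\eta)=0$, we can use $\theta$ as the independent variable. The resulting system is continuous and periodic in $\theta$, and analytic in $(\varrho,\eta,b)$. So its period map, from $\theta=0$ to $\theta=2\pi$, is analytic. The origin is a fixed point, with multipliers $e^{-(p-1)\alpha\tau}$, $e^{2\alpha\tau}$, $e^{2\alpha\tau}$, where $\tau=2\pi/\sqrt{1-\alpha^2}$. The two expanding directions span the invariant plane $\varrho=0$. By the analytic stable manifold theorem, the stable curve is a graph $\eta=\eta(\varrho,b)$, analytic in both variables.

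The $C^1$ local stable manifold of \eqref{ode} is tangent to $\{y=y'=0\}$. So $(\varrho,\eta)$ is small along its orbits, and these orbits pass through the stable curve. Conversely, points of that curve with $\varrho>0$ give decaying solutions. Thus the local stable manifold meets the section $\{u'=0,\ u>0\}$ in a curve
$$(u,u'',u''')=(r,h_2(r,b),h_3(r,b)),$$
with $h_2,h_3$ analytic for small $r>0$. By reversibility, the local unstable manifold meets it in the curve $(r,h_2,-h_3)$.

The integral of $u^2$ over the forward orbit of such a point is analytic in $(r,b)$ as well. Indeed, it is a sum over successive turns. Each turn multiplies $r$ by an analytic factor close to $e^{-\alpha\tau}<1$, so the sum converges geometrically for nearby complex values of $(r,b)$.

Choose positive local maxima $x_-\ll0\ll x_+$ of $u_0$. For $(r,b)$ near $(u_0(x_+),b_0)$, let $u_{r,b}$ be the solution with data $(r,0,h_2,h_3)$ at $x_+$. Follow it backward to its critical point near $x_-$, and at that point set
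$$\Theta(r,b)=\big(u''-h_2(u,b),\ u'''+h_3(u,b)\big).$$
By Lemma \ref{l:zero}, $u_0$ has finitely many zeros in $[x_-,x_+]$, all simple. Away from them, the vector field is analytic. Near each of them, we use $u$ as the independent variable. This gives a system that is continuous in $u$ and analytic in $(u',u'',u''',b)$. Hence $\Theta$ is analytic, and so is the integral of $u^2$ between the two sections. Adding the two tail integrals defines $M$.

Now $\Theta=0$ says that $u_{r,b}$ enters the local unstable manifold. Every solution near $u_0$ arises in this way, from exactly one $r$. Continuity in $H^4$ follows from continuous dependence on the data, and from uniform exponential decay on the local manifolds. This proves (1).

If also $\p_r\Theta=0$, then $\p_ru_{r,b}$ solves the linearized equation, and is tangent to both invariant manifolds. So it lies in $\Ker\cl_+$. It equals $1$ at $x_+$, where $u_{r,b}'$ vanishes. This proves (2).
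\end{proof}

\subsection{The mass of the ground state}

\begin{proposition}\label{p:mass}
Assume {\rm(A)} or {\rm(B)}, and fix $b$. With the normalization that $\phi_\om$ is even and $\phi_\om(0)>0$, the map $\om\mapsto\phi_\om\in H^2$ is $C^1$. The function $\|\phi_\om\|^2$ is real analytic on $(\om_*,\infty)\setminus\{b^2/4\}$.
\end{proposition}

\begin{proof}
Let $U_b$ be the ground state of \eqref{ode}. It depends continuously on $b$, by Lemma \ref{l:comp} and uniqueness. The implicit function theorem on even functions then gives the $C^1$ dependence. By scaling, it remains to show that $\|U_b\|^2$ is analytic for $b\ne-2$. In case (B), this was seen in Section \ref{s:B}. In case (A) with $-2<b\le0$, non-degeneracy and Lemma \ref{l:chart} give $\p_r\Theta\ne0$. So $r$ is an analytic function of $b$ along the branch, and so is $M$.

Finally, consider case (A) with $b<-2$. Write $-b=\ve+\ve^{-1}$ with $0<\ve<1$, and $U_b(x)=w(\sqrt\ve\,x)$. By Lemma \ref{l:zero}, $w>0$, and
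$$w=k_\ve*w^p,\qquad k_\ve(x)=\frac{e^{-|x|}-\ve e^{-|x|/\ve}}{2(1-\ve^2)} .$$
Iterating this equation shows that $e^{|x|}w$ is bounded above and below by positive constants. Work in the space of even continuous functions with norm $\sup e^{|x|}|w|$. There, the map $(w,\ve)\mapsto w-k_\ve*w^p$ is analytic near the given solution. Its derivative in $w$ is the identity minus a compact operator, and it is injective by non-degeneracy. The analytic implicit function theorem applies. The resulting curve coincides with the ground states, by local uniqueness in $H^2$.
\end{proof}

\subsection{Finiteness in the remaining case}

\begin{proposition}\label{p:finite}
Let $f(u)=|u|^{p-1}u$ with $p>1$. Let $\mathcal E$ be the set of $b\in(-2,2)$ for which \eqref{ode} has infinitely many solutions with $n(\cl_+)=1$, modulo translations. Then $\mathcal E$ has no accumulation point in $(-2,2)$.
\end{proposition}

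\begin{proof}
Let $\mathcal Z$ be the set of points of $\mathcal X$ with $n(\cl_+)=1$, near which $\mathcal X$ is a topological surface. In any chart from Lemma \ref{l:chart}, the last condition means that $\Theta\equiv0$. We first show that $\mathcal Z$ is empty.

Near a point of $\mathcal Z$, the kernel of $\cl_+$ is two dimensional, by Lemma \ref{l:chart}. At the point itself, $\cl_+$ has exactly three eigenvalues below some small $\delta>0$, and this persists nearby. So $n(\cl_+)$ stays equal to one, and the projection of $\mathcal Z$ to the $b$ axis is open. The projection is also closed in $(-2,2)$, by Lemma \ref{l:comp} and the identity theorem. If $\mathcal Z$ were non-empty, we could therefore let $b\to-2$. Lemma \ref{l:comp} would give a solution at $b=-2$ with $\dim\Ker\cl_+=2$.

At $b=-2$, however, $\cl_+=(\p_x^2-1)^2-V$, where $V\ge0$ decays exponentially. The Volterra equation
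$$v(x)=e^x+\int_{-\infty}^xk(x-y)V(y)v(y)\,dy,\qquad k(t)=\tfrac12(t\cosh t-\sinh t),$$
is solved by its Neumann series, all of whose terms are non-negative. The solution satisfies $\cl_+v=0$ and decays at $-\infty$, but $v\ge e^x$. Hence $\dim\Ker\cl_+\le1$. This shows that $\mathcal Z=\emptyset$.

Now suppose that distinct $b_n\in\mathcal E$ converge to $b_0\in(-2,2)$. By Lemma \ref{l:comp}, each $b_n$ carries a non-isolated solution $u_n$ of index one, and a subsequence converges to some $u_0$ of index one. In the chart at $(u_0,b_0)$, the function $\Theta(\cdot,b_n)$ has a non-isolated zero, so it vanishes identically. It follows that $\Theta\equiv0$, contrary to $\mathcal Z=\emptyset$.
\end{proof}

\section{Stability of the normalized waves}\label{s:stab}

\subsection{Spectral stability}
This part is elementary, and requires no index count.

\begin{lemma}\label{l:spec}
Let $\cl$ be self-adjoint and $\cj$ skew-adjoint. Suppose that $\cl\ge0$ on $\{e\}^\perp$, where $e$ and $\cj e$ lie in the domain of $\cl$, and that $\cl\cj e=0$. Then $\cj\cl$ has no eigenvalue with $\Re\mu\ne0$.
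\end{lemma}

\begin{proof}
Let $\cj\cl z=\mu z$ with $\Re\mu\ne0$. Then $\mu\dpr ze=-\dpr z{\cl\cj e}=0$. Also, $\mu\dpr z{\cl z}=\dpr{\cj\cl z}{\cl z}$ is purely imaginary, so $\dpr{\cl z}z=0$. Thus $z$ is a null vector of a non-negative form on $\{e\}^\perp$. By the Cauchy--Schwarz inequality, $\cl z=ce$ for some scalar $c$. Then $\mu z=c\cj e\in\Ker\cl$, so $\mu z=\cj\cl z=0$.
\end{proof}

For a normalized wave, the second variation gives $\cl_+\ge0$ on $\{\phi\}^\perp$. For \eqref{kaw}, apply the lemma with $e=\phi$, using $\cl_+\phi'=0$.

For \eqref{nls}, the inequality \eqref{cvx} holds in every dimension, so $\phi$ is also a minimizer among complex functions. The second variation in imaginary directions gives $\cl_-\ge0$. Apply the lemma with $e=(\phi,0)$, using $\cl_-\phi=0$. This proves the spectral assertions in Theorems \ref{t:stab} and \ref{t:nls}.

\subsection{Conclusion of the proofs of Theorems \ref{t:stab} and \ref{t:nls}}
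We use the following variant of the argument of Cazenave and Lions \cite{CL}.

\begin{lemma}\label{l:orb}
Let $\la$ be admissible. If there are at most countably many normalized waves of mass $\la$ modulo translations, then each is orbitally stable.
\end{lemma}

\begin{proof}
Fix one wave, and let $D$ be as in Definition \ref{d:stab}. On the set of minimizers, $D$ takes at most countably many values; for \eqref{nls} we use Lemma \ref{l:norm}(4). Given $\ve>0$, choose $\ve'\in(0,\ve)$ which is not one of these values. If stability fails for $\ve$, then by continuity there are solutions $u_n$ and times $t_n$ with $D(u_n(0))\to0$ and $D(u_n(t_n))=\ve'$. The conservation laws and Lemma \ref{l:norm}(1) then produce a minimizer with $D=\ve'$. This is a contradiction.
\end{proof}

Assume (A) or (B). By Lemma \ref{l:norm} and Theorem \ref{t:uniq}, the normalized waves of mass $\la$ are, up to symmetries, the functions $\phi_\om$ with $\om\in\Omega_\la$. In particular they are non-degenerate.

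Suppose that $\Omega_\la$ is uncountable. Then it has an accumulation point in a component $\mathcal I$ of $(\om_*,\infty)\setminus\{b^2/4\}$. By Proposition \ref{p:mass}, $\|\phi_\om\|^2\equiv\la$ on $\mathcal I$. Hence
$$\frac d{d\om}I[\phi_\om]=-\frac\om2\frac d{d\om}\|\phi_\om\|^2=0\quad\text{on }\mathcal I,$$
and so $\mathcal I\subset\Omega_\la$. This is impossible, because $\Omega_\la$ is compact in $(\om_*,\infty)$. Thus Lemma \ref{l:orb} applies for every admissible $\la$.

In all three cases, Lemma \ref{l:norm}(3) shows that the convex hulls of the sets $\Omega_\la$ are disjoint. So $\Omega_\la$ is a single point for all but countably many $\la$. This completes the proof of Theorem \ref{t:stab}(2).

In case (C), discard in addition the countably many $\la$ for which $\Omega_\la$ contains an $\om$ with $b/\sqrt\om\in\mathcal E$. For the other masses, there are finitely many normalized waves modulo translations, and Lemma \ref{l:orb} applies again. This proves Theorem \ref{t:stab}(3), and completes the proof of Theorem \ref{t:nls}. \qed

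\subsection{Proof of Theorem \ref{t:non}}
By scaling, we may take $b=2$. Put
$$
E_p[u]=I[u]+\tfrac12\|u\|^2=\tfrac12\|u''+u\|^2-\tfrac1q\|u\|_{L^q}^q,
$$
$$
\rho(u)=\frac{\|u''+u\|}{\|u\|},\qquad \Gamma(u)=\frac{\|u\|_{L^6}^6}{\|u\|^6\rho(u)^2}.
$$
Then $E_5[u]=\frac12\|u''+u\|^2\big(1-\frac13\|u\|^4\Gamma(u)\big)$. For $p<5$ all masses are admissible, so every normalized wave has $E_p<0$. We first show that
\begin{equation}\label{gam}
\limsup_{\rho(u)\to0}\Gamma(u)\le\frac5{2\pi^2}<0.26 .
\end{equation}

Let $\|u\|=1$ and $0<\delta<\frac13$. Write $u=u_1+u_2$, where $u_1$ carries the frequencies with $||\xi|-1|\le\delta$. Then $\|u_2\|_{L^6}\le C_\delta\rho=o(\rho^{1/3})$. Moreover $u_1=2\Re(Ae^{ix})$, with
$$\|u_1\|_{L^6}^6=20\|A\|_{L^6}^6,\qquad 2\|A\|^2\le1,\qquad 2(2-\delta)^2\|A'\|^2\le\rho^2 .$$
The sharp inequality $\|A\|_{L^6}^6\le\frac4{\pi^2}\|A\|^4\|A'\|^2$ of Sz.-Nagy \cite{N} now gives \eqref{gam}, upon letting $\delta\to0$.

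On the other hand, the function $w=(1-x^2/3)e^{-x^2/6}$ has
$$\|w\|^2=\tfrac34\sqrt{3\pi},\qquad\rho(w)^2=\tfrac{11}{36},\qquad\|w\|_{L^6}^6=\tfrac{985}{1728}\sqrt\pi .$$
Hence $\Gamma(w)>0.27$.

Define $\Lambda>0$ by $0.26\,\Lambda^2=3$. Testing with a multiple of $w$, we find $c>0$ such that $\inf_{\|u\|^2=\Lambda}E_p\le-c$ for all $p$ near $5$. By \eqref{gam}, there are $\ve>0$ and $\kappa<1$ such that $\Lambda^2\Gamma(u)\le3\kappa$ whenever $\rho(u)\le\ve$. If also $\|u\|^2\le\Lambda$ and $p<5$, H\"older's inequality gives
$$\frac{E_p[u]}{\|u\|^2}\ge\frac{\rho^2}2-\frac1q\,(3\kappa\rho^2)^{(p-1)/4}.$$
As $p\uparrow5$, the right side converges to $(1-\kappa)\rho^2/2$, uniformly for $\rho\in[0,\ve]$.

Fix $p<5$ sufficiently close to $5$. Then no normalized wave of mass at most $\Lambda$ has $\rho=\ve$, and those of mass $\Lambda$ have $\rho>\ve$. Waves of small mass have $\rho<\ve$. Indeed, $E_p<0$ and the Gagliardo--Nirenberg inequality give
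$$\rho^2\le C\la^{(p-1)/2}(1+\rho)^{(p-1)/4}.$$

Consider the set of $\la\in(0,\Lambda]$ that carry a wave with $\rho<\ve$, and the set of those that carry a wave with $\rho>\ve$. These sets are non-empty and cover $(0,\Lambda]$. They are relatively closed, by Lemma \ref{l:norm}(1) and the continuity of $m_b$; note that $m_b(\la)/\la$ is a concave function of $\la^{(p-1)/2}$. By connectedness, some $\la$ belongs to both. Finally, multiplying \eqref{prof} by $\phi$ gives
$$(\om-1)\la=(\tfrac q2-1)\rho(\phi)^2\la-qE_p[\phi].$$
The two waves of mass $\la$ have the same value of $E_p$ and different values of $\rho$. So their multipliers are different. \qed

\end{document}
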